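\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[paper=a4paper,left=3cm,right=3cm,top=3cm,bottom=2.3cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

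\begin{document}

\title{A birational Torelli theorem for all curves of genus $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $C$ be a smooth projective curve of genus $2$ over $\CC$, and let $\beta_C$ be the natural Brauer class
  on the stable locus of the moduli space $\M_C(2,\calO_C) \cong \PP^3$. We prove that the birational type of the pair
  $(\M_C(2,\calO_C),\beta_C)$ always determines $C$. Hoffmann and Reede had shown this when the Jacobian of $C$ has no
  real multiplication. We also determine exactly when $\beta_C$ is preserved by a nonlinear Cremona transformation.
  There are corresponding results for Kummer surfaces and for quadratic line complexes.
\end{abstract}

\maketitle

\section{Introduction}

Let $S \subset \PP^3$ be a \emph{Kummer surface} over $\CC$, that is, a quartic whose singularities are $16$ nodes.
Then $S = A/\pm 1$ for a principally polarized abelian surface $(A,\theta)$, and there is a unique class
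\begin{equation*}
  \beta_S \in \Br(\PP^3 \setminus S) \subset \Br \CC(\PP^3)
\end{equation*}
whose residue along $S$ is the double covering $A \to S$. This class occurs in two classical situations,
see \cite[Propositions 2.12, 3.2 and 5.6]{HR}:
\begin{itemize}
 \item A quadratic line complex $Q$ defines a conic bundle over $\PP^3$. Its discriminant is a Kummer surface $S_Q$,
  and its Brauer class $\beta_Q$ is $\beta_{S_Q}$.
 \item For a curve $C$ of genus $2$, the moduli space $\M_C(2,\calO_C)$ of semistable bundles of rank $2$ with trivial
  determinant is a $\PP^3$, and the strictly semistable bundles form a Kummer surface $S_C$ \cite{NR}.
  The obstruction $\beta_C$ against a Poincar\'e family is $\beta_{S_C}$.
\end{itemize}

Hoffmann and Reede \cite{HR} proved that a birational map $f$ with $f^*(\beta_{S'}) = \beta_S$ induces an isomorphism
of the \emph{unpolarized} abelian surfaces. They deduced that the quartic and the curve are determined up to finitely
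many possibilities, and uniquely if $A$ has no real multiplication. Whether the polarized Jacobian is always determined
is left open in \cite[Remark 5.8]{HR}. The distinction matters, because arbitrarily many curves of genus $2$ can share
one unpolarized Jacobian, even a simple one \cite[Theorem 1.2]{Rotger}. The later Torelli theorems for moduli stacks
in \cite{ABGM,GGL} start from an isomorphism of stacks rather than a birational map.

We remove the hypothesis on real multiplication, and with it the finite ambiguity.

\begin{thm}
  Two Kummer surfaces $S, S' \subset \PP^3$ are projectively equivalent if and only if $f^*(\beta_{S'}) = \beta_S$
  for some birational map $f \colon \PP^3 \dashrightarrow \PP^3$.
\end{thm}
\begin{thm}
  Two quadratic line complexes $Q, Q'$ have projectively equivalent Kummer surfaces if and only if
  $f^*(\beta_{Q'}) = \beta_Q$ for some birational map $f \colon \PP^3 \dashrightarrow \PP^3$.
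\end{thm}
\begin{thm}
  Two curves $C, C'$ of genus $2$ are isomorphic if and only if $f^*(\beta_{C'}) = \beta_C$ for some birational map
  $f \colon \M_C(2,\calO_C) \dashrightarrow \M_{C'}(2,\calO_{C'})$.
\end{thm}

The map $f$ itself need not be linear, and it need not preserve the polarization. The next theorem says when this happens.

\begin{thm} \label{thm:intro_rigid}
  The class $\beta_S$ is preserved by a nonlinear birational map $\PP^3 \dashrightarrow \PP^3$
  if and only if one of the following conditions holds:
  \begin{enumerate}[(a)]
   \item Some $\lambda \in \NS(A)$ satisfies $(\theta \cdot \lambda)^2 - 2\lambda^2 \in \{5, 8, 12\}$.
   \item $A$ has Picard number at least $3$ and contains an elliptic curve $A_1$ with $\theta \cdot A_1 = 2$.
   \item $A$ is a product $A_1 \times A_2$ of elliptic curves with $\theta \cdot A_1 = 3$.
  \end{enumerate}
\end{thm}

We prove these four results as Theorems \ref{thm:main}, \ref{thm:complexes}, \ref{thm:curves} and \ref{thm:rigid}.
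The method is to factor $f$ into Sarkisov links. The Brauer class forces each threefold in the factorization to contain
the nodal surface $S$ itself as an anticanonical Cartier divisor. As $S$ has no negative curves, only a short list of
links remains, and each of them changes the polarization by an automorphism of $A$. The argument is specific to threefolds;
it says nothing about higher genus or about stable birational equivalence.

Sarkisov links that preserve an anticanonical divisor were studied by Corti and Kaloghiros \cite{CK}, and were applied
to quartic surfaces in \cite{ACM,APZ}. We follow that strategy. For the minimal model program in the presence of a
Brauer class, see \cite{Chan}.

\section{Kummer surfaces and their divisors}

We work over $\CC$. Fix a Kummer surface $S \subset \PP^3$ with double covering $\pi \colon A \to S$.
For a Weil divisor $D$ on $S$, we put
\begin{equation*}
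  [D] = \tfrac12 \pi^* D \in \tfrac12 \NS(A), \qquad\text{so that}\qquad D \cdot D' = 2\,[D] \cdot [D'].
\end{equation*}
The class $\theta_0$ of a plane section is the principal polarization of $A$. We denote by
\begin{equation*}
  \calP \subset \NS(A)
\end{equation*}
its orbit under $\Aut(A)$. Translations act trivially on $\NS(A)$, so every automorphism of the variety $A$ preserves $\calP$.

\begin{lemma} \label{lem:pic}
  \begin{enumerate}[(i)]
   \item The map $D \mapsto [D]$ is an isomorphism $\Pic(S) \to \NS(A)$. We write $\lambda \mapsto \calO_S(\lambda)$ for its inverse.
   \item If $\tilde D$ is an effective divisor of class $\lambda$ on $A$, then $\pi_* \tilde D \in |\calO_S(\lambda)|$,
    and this linear system has no base points.
   \item Effective divisors on $S$ are nef. Every generically finite morphism from $S$ to a projective variety is finite.
  \end{enumerate}
\end{lemma}
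\begin{proof}
  Line bundles on $S$ correspond to symmetric line bundles on $A$ on whose fibres over $A[2]$ the involution acts trivially.
  These are the Appell--Humbert bundles with semicharacter $1$, and $1$ is a semicharacter precisely for the classes in
  $2\NS(A)$. This proves (i). The norm $\pi_* \tilde D$ is Cartier, and translating $\tilde D$ gives (ii).
  Effective divisors on $A$ are nef, whereas a contracted curve would have negative square. This gives (iii).
\end{proof}

We call $e \in \NS(A)$ \emph{elliptic} if it is the class of an elliptic curve $A_1 \subset A$. Equivalently, $e$ is
primitive and nef with $e^2 = 0$. Then $|\calO_S(e)|$ is the genus one fibration $S \to (A/A_1)/\pm 1 \cong \PP^1$.
Its fibres are irreducible, and reduced except for four double fibres. We will often use the following obvious fact:
\begin{equation} \label{eq:square}
  \text{If } \lambda \equiv \lambda' \pmod{e}, \quad \lambda \cdot e \neq 0 \quad\text{and}\quad \lambda^2 = \lambda'^2,
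  \quad\text{then } \lambda = \lambda'.
\end{equation}
If $\lambda \cdot e = 1$, then $\lambda$ is congruent modulo $e$ to an elliptic class $\bar e$, and $A$ is the product of
the two elliptic curves. In this case, the two fibrations give a double covering $S \to \PP^1 \times \PP^1$, which is
ramified along their double fibres.

For $\theta \in \calP$, the bundle $\calO_S(\theta)$ embeds $S$ as a quartic. A curve of genus one in $\PP^3$ cannot have degree $2$, so
\begin{equation} \label{eq:irreducible}
  \theta \cdot e \geq 2 \quad\text{for all } \theta \in \calP \text{ and all elliptic classes } e.
\end{equation}

\begin{lemma} \label{lem:involution}
  Let $e$ be an elliptic class.
  \begin{enumerate}[(i)]
   \item If $\kappa \in \NS(A)$ satisfies $\kappa \cdot e = 2$, then there is an automorphism $g_\kappa$ of $A$ which fixes $e$ and $\kappa$,
    and satisfies $g_\kappa^* \lambda \equiv (\lambda \cdot e)\kappa - \lambda \pmod e$ for all $\lambda \in \NS(A)$.
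   \item Every birational map $S \dashrightarrow S$ over $\PP^1$ is induced by an automorphism of the variety $A$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A line bundle of class $\kappa$ has degree $2$ on the fibres of $A \to A/A_1$, so it defines a fibrewise involution $g_\kappa$.
  If $D$ is a divisor of degree $d$ on the fibres, then $D + g_\kappa^* D$ is fibrewise equivalent to the $d$-th power of
  this bundle. With \eqref{eq:square}, this proves (i). Since $\CC(A) = \CC(S) \otimes_{\CC(\PP^1)} \CC(A/A_1)$,
  the map in (ii) lifts to a birational self-map of $A$, which is biregular.
\end{proof}

\begin{lemma} \label{lem:base}
  If $S \to B$ is a morphism of degree $2$ onto a normal projective rational surface, then $B$ has Picard number at least $2$.
\end{lemma}
\begin{proof}
  The morphism is finite, so $B$ is the quotient of $S$ by an involution. This involution lifts to $A$ \cite[Lemma 2.7]{HR}.
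  The linear part $g$ of the lift satisfies $g^2 = \pm 1$. It acts as $-1$ on $H^0(A,\Omega^2)$, because $B$ is rational.
  Hence either $g$ has eigenvalues $1, -1$, or $g = \pm i$ and $A \cong (\CC/\ZZ[i])^2$. In both cases, $g$ fixes two different elliptic classes.
\end{proof}

Given $\theta \in \calP$ and $\mu \in \NS(A)$, we put $t = \theta \cdot \mu$ and $n = \mu^2/2$. The polynomial
\begin{equation*}
  (x\theta - \mu)^2/2 = x^2 - tx + n
\end{equation*}
has real roots $\mu_- \leq \mu_+$, and $x\theta - \mu$ is nef if and only if $x \geq \mu_+$.

\begin{lemma} \label{lem:table}
  Suppose that $\mu$ is ample, that $\mu \notin \ZZ\theta$, and that $4\theta - \mu$ is nef. Then $\ZZ\theta + \ZZ\mu$ is a
  primitive sublattice of $\NS(A)$, and we are in one of the following cases:
  \begin{equation*}
    \renewcommand{\arraystretch}{1.3}
    \begin{array}{c|cccc|ccc}
      (t,n) & (3,1) & (4,1) & (4,2) & (5,5) & (6,8) & (4,3) & (5,4)\\ \hline
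      \mu_\pm & \frac{3 \pm \sqrt5}{2} & 2 \pm \sqrt3 & 2 \pm \sqrt2 & \frac{5 \pm \sqrt5}{2} & 4,\,2 & 3,\,1 & 4,\,1
    \end{array}
  \end{equation*}
  In the first four cases, put $k = t/n$ and $\theta' = k\mu - \theta$. Then $\theta' \in \calP$ and $\theta' \cdot \mu = t$.
\end{lemma}
\begin{proof}
  We have $0 < \mu_- < \mu_+ \leq 4$. No class has discriminant $t^2 - 4n = 1$, since $\mu - \mu_-\theta$ would then violate
  \eqref{eq:irreducible}. This leaves the seven pairs listed. Their discriminants are $4, 5, 8, 9, 12$. Discriminants are
  $0$ or $1$ modulo $4$, so a proper overlattice of finite index in $\NS(A)$ would have discriminant $1$.

  The endomorphism $u = \phi_\theta^{-1}\phi_\mu$ of $A$ is fixed by the Rosati involution and satisfies $u^2 - tu + n = 0$
  \cite[Section 5.2]{BL}. In the first four cases, let $g$ be $u$, $u$, $u-1$ and $u-2$, respectively.
  Then $g^2 = ku - 1$, which means $g^*\theta = \theta'$. As $\theta'^2 = 2$, this $g$ is an automorphism.
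  Finally, $\theta' \cdot \mu = 2kn - t = t$.
\end{proof}

\section{Threefolds and the Brauer class}

Put $\beta = \beta_S$, and let $\alpha \in H^1(\CC(S), \ZZ/2)$ be its residue along $S$. On the minimal resolution $\tilde S$ of $S$,
the class $\alpha$ is ramified precisely along the $16$ exceptional curves. We will use the \emph{reciprocity law} \cite{BO}:
if the ramification divisor of a Brauer class on a smooth threefold has simple normal crossings at the generic point of a curve,
then the ramifications of its residues along this curve add up to zero.

Let $\omega$ be a rational $3$-form on $\PP^3$ with divisor $-S$. Blowing up the nodes shows that the pair $(\PP^3, S)$ is canonical.
In other words, $v(\omega) \geq 0$ for every divisorial valuation $v$ of $\CC(\PP^3)$ other than the one given by $S$.

\begin{defi}
  A \emph{model} is a normal $\QQ$-factorial projective threefold $X$ with an identification $\CC(X) = \CC(\PP^3)$.
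  It is \emph{admissible} if the following conditions hold:
  \begin{enumerate}
   \item[(A1)] The strict transform $S_X$ of $S$ is a divisor, and $\omega$ has divisor $-S_X$ on $X$.
   \item[(A2)] $\beta$ is unramified along all prime divisors of $X$ other than $S_X$.
   \item[(A3)] $\beta$ is ramified along every exceptional divisor over $X$ of discrepancy $0$.
  \end{enumerate}
\end{defi}

Under (A1), the pair $(X,S_X)$ is plt, and the discrepancy of an exceptional divisor $v$ over $X$ is $v(\omega) + v(S_X)$.
In particular, $X$ has canonical singularities. The steps of the $K_X$-minimal model program preserve admissibility:
they do not contract the non-uniruled divisor $S_X$, they do not decrease discrepancies, and a contracted divisor acquires positive discrepancy.

\begin{prop} \label{prop:cartier}
  If a model $X$ satisfies (A1) and (A2), then $S \dashrightarrow S_X$ is an isomorphism, and $S_X$ is a Cartier divisor on $X$.
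\end{prop}
\begin{proof}
  We use adjunction for plt pairs \cite[Chapter 4]{Kollar}. The surface $S_X$ is normal, and the different has coefficients less than $1$.
  The different is also integral, being minus the divisor of the residue of $\omega$. So it vanishes. Therefore, $X$ is smooth at the
  generic point of each curve in $S_X$, and $S_X$ has Du Val singularities and trivial canonical class. Its minimal resolution
  is then $\tilde S$. By (A2) and reciprocity, $\alpha$ is unramified along all curves in $S_X$. Hence $\tilde S \to S_X$ contracts
  the $16$ exceptional curves, and factors through a birational morphism $S \to S_X$. This is an isomorphism by Lemma \ref{lem:pic}.

  Suppose that $S_X$ has Cartier index $m > 1$ at a point $P$. The local index one covering $X^\sharp \to X$ is \'etale outside $P$
  and totally ramified at $P$. The inverse image $S^\sharp$ of $S_X$ is normal, because $(X^\sharp,S^\sharp)$ is plt.
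  So $P$ is a node of $S$, $m = 2$, and $S^\sharp$ is smooth. Since $S^\sharp$ is Cartier, $X^\sharp$ is smooth, and $P \in X$ is a
  quotient singularity of type $\frac12(1,1,1)$. Its blow-up is smooth near the exceptional $\PP^2$, which meets the strict transform of $S$
  transversally in a line. The residue of $\beta$ on this $\PP^2$ is unramified outside the line, hence trivial.
  By reciprocity, $\alpha$ is unramified along the line. But the line is one of the $16$ exceptional curves, a contradiction.
\end{proof}

From now on, we write $S$ for $S_X$. A Weil divisor $D$ on $X$ has a restriction $D|_S$, and we write $[D]$ for $[D|_S]$.
This defines a linear map $N^1(X)_\QQ \to \NS(A)_\QQ$. We put
\begin{equation*}
  \nu_X = [S] = [-K_X] \in \NS(A), \qquad\text{so that}\qquad (-K_X)^3 = 2\nu_X^2.
\end{equation*}
The sheaf $\calO_X(D)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM}, so the sequence
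\begin{equation} \label{eq:restriction}
  0 \longrightarrow \calO_X(D-S) \longrightarrow \calO_X(D) \longrightarrow \calO_S(D|_S) \longrightarrow 0
\end{equation}
is exact. We call $D$ \emph{$S$-Cartier} if $D|_S$ is Cartier. By Nakayama's lemma, $D$ is then Cartier near $S$.

\begin{lemma} \label{lem:small}
  Let $X \dashrightarrow X'$ be an isomorphism in codimension one between models, with $X$ admissible.
  Then it is a composition of $K$-trivial flops whose exceptional loci are disjoint from $S$, and $X'$ is admissible.
\end{lemma}
\begin{proof}
  Let $L$ be the strict transform of a general very ample divisor on $X'$. The minimal model program for the plt pair
  $(X, S + \varepsilon L)$ decomposes the map into flips, and all its models satisfy (A1) and (A2). By Proposition \ref{prop:cartier}
  and Lemma \ref{lem:pic}, neither the flipping nor the flipped curves lie in $S$. So $S$ is nonnegative on both, and hence
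  zero on both. Thus these curves are $K$-trivial and disjoint from $S$, and discrepancies do not change.
\end{proof}

\begin{lemma} \label{lem:divisorial}
  Let $q \colon Y \to X$ be an extremal divisorial contraction between admissible models, with exceptional divisor $E$.
  \begin{enumerate}[(i)]
   \item The image $\Gamma = q(E)$ is a curve in $S$, and $q^*S = S + wE$ with $w \geq 1$. Over the generic point of $\Gamma$,
    we obtain $E$ by blowing up $\Gamma$ on the strict transform of $S$, $w$ times in succession. Moreover, $E|_S = \Gamma$.
   \item The divisor $w\Gamma$ is Cartier on $S$. Its class $\gamma = \nu_X - \nu_Y$ is a positive integer multiple of the class
    of an irreducible curve in $A$. If $\gamma \cdot e = 1$ for an elliptic class $e$, then $\gamma^2 = 0$.
   \item Let $G \not\supset S$ be an effective Cartier divisor on $X$ such that $G|_S$ has multiplicity $j \leq w$ along $\Gamma$.
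    Then $q^*G$ has multiplicity $j$ along $E$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The integer $w$ is the discrepancy of $E$, which is positive by (A2) for $Y$ and (A3) for $X$. So $S$ is $q$-ample on $Y$,
  and meets $E$ in a curve. As $q$ is an isomorphism on $S$, this curve maps onto $q(E)$. Localize at the generic point of $\Gamma$,
  and blow up the centre of $E$ until $E$ appears. If one of these centres were not on the strict transform of $S$, then $\omega$ would
  vanish along $E$. Therefore, $E$ is the monomial valuation with weights $(w,1)$ in local parameters $(s,h)$, where $s$ is an
  equation for $S$, and $q$ is generically this weighted blow-up. This proves (i). It also proves (iii), since $G$ has an equation
  $uh^j + sh'$ with $u$ a unit.

  Locally at the generic point of $\Gamma$, the class $\beta$ differs by an unramified class from the symbol $(s,a)$, where $a$ is a
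  unit lifting $\alpha$. Its residue along $E$ is therefore the pullback of $w\,\alpha|_\Gamma$ to the purely transcendental extension
  $\CC(E)$ of $\CC(\Gamma)$. This residue vanishes, so $w$ is even or $\pi^{-1}(\Gamma)$ is reducible. In both cases,
  $w\Gamma$ is an integer multiple of $\pi_*\tilde\Gamma$ for an irreducible curve $\tilde\Gamma \subset A$. If $\gamma \cdot e = 1$,
  then $\tilde\Gamma$ is a section of $A \to A/A_1$, so $\gamma^2 = 0$.
\end{proof}

\begin{defi}
  A \emph{link} is a Sarkisov link in which all threefolds are admissible models. It consists of models $Y, Y'$ of relative Picard
  number $2$ over a base $T$ of dimension at most $2$, related by flops over $T$, together with the two ends of their two-ray game.
  The \emph{left end} is a Mori fibre space $X \to B$ such that
  \begin{itemize}
   \item either $B = T$, and there is a divisorial contraction $q \colon Y \to X$ over $T$,
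   \item or $X = Y$, and $B \to T$ has relative Picard number $1$.
  \end{itemize}
  In the first case, we call the end \emph{divisorial}, and use the notation $E, \Gamma, w, \gamma$ of Lemma \ref{lem:divisorial}.
  The \emph{right end} $X' \to B'$ is related to $Y'$ in the same way, with primed notation. We put $\mu = \nu_Y = \nu_{Y'}$.
\end{defi}

We recall what we need from Hacon and McKernan \cite[Theorems 3.3 and 3.7, Lemma 3.6]{HM}. Let $W$ be a $\QQ$-factorial projective
variety with canonical singularities, and let $L$ be a nef and big $\RR$-divisor. Near $K_W + L$, the pseudoeffective cone is a finite union of
polyhedral chambers. On the interior of each chamber, the ample model is a fixed $\QQ$-factorial birational contraction of $W$.
Facets in the boundary of the cone correspond to Mori fibre spaces. Two adjacent such facets give either the same Mori fibre space,
or the two ends of a Sarkisov link made of the models of the chambers around their common face. If $K_W + L$ is interior to a chamber and
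$L$ is ample, then the ample model results from running the $K_W$-minimal model program. (The chambers are described in \cite{HM} for smooth
varieties. One reduces to that case by pulling $L$ back to a resolution and adding small positive multiples of all exceptional divisors.)

\begin{prop} \label{prop:sarkisov}
  Let $S' \subset \PP^3$ be a Kummer surface, and let $f \colon \PP^3 \dashrightarrow \PP^3$ be birational with $f^*(\beta_{S'}) = \beta_S$.
  Then $f$ makes its target an admissible model, and the two models $\PP^3$ are connected by a finite chain of links.
\end{prop}
\begin{proof}
  The map $f$ sends $S$ onto $S'$ \cite[Theorem 2.22]{HR}. Let $\omega'$ be a $3$-form with divisor $-S'$. Since $(\PP^3,S')$ is canonical,
  the only pole of $f^*\omega'$ is a simple pole along $S$. So $f^*\omega'$ is a constant multiple of $\omega$, and the target is admissible.

  By \cite[Corollary 1.4.3]{BCHM}, any finite set of exceptional divisors $v$ with $v(\omega) = 0$ over a model satisfying (A1) can be extracted
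  by a morphism from another model. We first extract, over the source, the prime divisors of the target that are exceptional over the source.
  The resulting canonical threefold has finitely many exceptional divisors of discrepancy $0$, and we extract those along which $\beta$ is unramified.
  This gives an admissible model $W$ with a morphism $p$ to the source. Next we extract, over the target, all prime divisors of $W$
  that are exceptional over it. The resulting model $W'$ is isomorphic to $W$ in codimension one, so it is admissible.

  Let $\calL \subset N^1(W)_\RR$ be the open convex cone spanned by the ample cones of $W$ and $W'$. As in the proof of Lemma \ref{lem:small},
  each $L \in \calL$ becomes nef and big on some admissible small modification of $W$. So the results just recalled apply at each point of
  $K_W + \calL$. Each chamber that meets $K_W + \calL$ has an interior point $K_W + L$ with $L$ ample on such a modification. Hence its model is admissible.

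  As $K_W$ is not pseudoeffective, each ray in $\calL$ contains exactly one $L$ for which $K_W + L$ lies on the boundary of the pseudoeffective cone.
  These classes $K_W + L$ therefore form a connected, locally polyhedral, topological manifold. Choose an effective $p$-exceptional divisor $D$ with
  $-D$ relatively ample. Then $L = -p^*K_{\PP^3} - \varepsilon D$ is ample, and $K_W + L$ is a positive combination of all $p$-exceptional divisors.
  So the manifold meets the interior of the facet that belongs to the source $\PP^3$. Using $W'$, the same holds for the target.
  A general path between these two facets yields the chain of links.
\end{proof}

We will carry the following structure along this chain.

\begin{defi} \label{def:marked}
  An admissible Mori fibre space $X \to B$ is \emph{marked} by $\theta \in \calP$ if it is of one of the following types:
  \begin{enumerate}
   \item[(P)] $X \cong \PP^3$, and $\nu_X = 4\theta$.
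   \item[(D)] $B = \PP^1$, the class $e = [F]$ of a fibre $F$ is elliptic, $\theta = [H]$ for an $S$-Cartier divisor $H$, and
    \begin{equation*}
      \nu_X = m\theta + e \qquad\text{with}\qquad (m, \theta \cdot e) \in \{(2,2), (1,2), (1,3)\}.
    \end{equation*}
   \item[(C)] $B = \PP^1 \times \PP^1$, the pullbacks $F, \bar F$ of the two rulings have elliptic classes $e, \bar e$, and
    \begin{equation*}
      e \cdot \bar e = 1, \qquad \theta \cdot e = \nu_X \cdot \bar e = 2, \qquad \nu_X \equiv \theta + \bar e \pmod e.
    \end{equation*}
  \end{enumerate}
\end{defi}

In type (D), the map $[\,\cdot\,]$ is injective on $N^1(X)$, so $S$ is numerically equivalent to $mH + F$. For $m = 1$, the divisor $H$ exists
automatically, and we take $H = S - F$.

\section{Links over a point}

In this section, $T$ is a point. The base of a nondivisorial end has Picard number $1$, so it is $\PP^1$ by Lemma \ref{lem:base}.
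The general fibre is then a Du Val del Pezzo surface. It meets $S$ in a connected curve, so its class is elliptic.

The effective cone of $Y$ is spanned by two divisors $D$ and $D'$, namely the exceptional divisor or the fibre at the left and at the right end.
The classes $[D]$ and $[D']$ are nef and nonzero, so the same holds for the class of every nonzero effective divisor on $Y$.
Since both ends are $K$-negative, $S$ lies in the interior of this cone.

\begin{lemma} \label{lem:P3}
  Let $X$ be an admissible model of Picard number $1$, with an $S$-Cartier divisor $H$ of class $\theta \in \calP$.
  If $\nu_X = a\theta$ with $a \in \{3,4\}$, then $a = 4$ and $X \cong \PP^3$.
\end{lemma}
\begin{proof}
  By Kawamata--Viehweg vanishing and duality, $H^1(X, \calO_X(G)) = 0$ for all Weil divisors $G$. So \eqref{eq:restriction} is always exact on
  global sections. In particular, the numerically trivial divisor $S - aH$ has a section, and $S \sim aH$. If $s$ is an equation for $S$, then
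  \begin{equation*}
    \Big( \bigoplus_{j \geq 0} H^0(X, jH) \Big) \Big/ (s) = \CC[x_0, \dots, x_3]/(Q)
  \end{equation*}
  for a quartic form $Q$. Hence $X$ is a hypersurface $Q(x) = s\,l(x)$ in $\PP(1,1,1,1,a)$, with $l$ of degree $4-a$.
  Here $l \neq 0$, since $X$ is rational. For $a = 4$, we get $\PP^3$.

  For $a = 3$, the point $x = 0$ is a singularity of type $\frac13(1,1,1)$ outside $S$. It is resolved by an exceptional $\PP^2$ of discrepancy $0$.
  The residue of $\beta$ on this $\PP^2$ is unramified by reciprocity, hence trivial. This contradicts (A3).
\end{proof}

\begin{lemma} \label{lem:exit}
  Suppose that the right end is divisorial. Let $H$ be an $S$-Cartier divisor on $Y$ of class $\theta \in \calP$ such that
  \begin{enumerate}[(i)]
   \item $\theta$ and $\mu$ are in one of the seven cases of Lemma \ref{lem:table},
   \item $H^0(Y,H) \to H^0(S,H|_S)$ is surjective, and
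   \item $D$ is numerically a positive multiple of $cS - H$ for some $c \in \QQ$.
  \end{enumerate}
  Then the right end is marked by $\theta$, of type (P).
\end{lemma}
\begin{proof}
  By (i), the map $[\,\cdot\,]$ is injective on $N^1(Y')$, and $q'^*S = S + w'E'$ is numerically equivalent to $aH - bS$ with $a, b \in \ZZ$.
  By (iii), $a > 0$. A curve contracted by $q'$ meets $S$, so $H$ is nonnegative on it by (ii). Hence $b \geq 0$.
  As $\gamma' = a\theta - (b+1)\mu$ is nef, $a \geq (b+1)\mu_+$.

  Prokhorov proved that a Fano threefold with canonical Gorenstein singularities has $(-K)^3 \leq 72$ \cite[Theorem 1.5]{Prokhorov}.
  For $X'$, this gives
  \begin{equation*}
    18 \geq a^2 - tab + nb^2 = (a - b\mu_+)(a - b\mu_-) \geq \mu_+ \big( \mu_+ + b(\mu_+ - \mu_-) \big).
  \end{equation*}
  Suppose $b \geq 1$. Comparing the outer terms, the table leaves only $b = 1$ and $(t,n) \in \{(3,1),(4,3)\}$. Then $a \geq 6$,
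  and the first inequality forces $(t,n) = (4,3)$ and $a = 6$. In this case, $\bar e = 3\theta - \mu$ is elliptic,
  $\gamma' = 2\bar e$, and $\nu_{X'} = 3\theta + \bar e$. Now $q'^*q'_*H = H + jE'$ with $j \in \ZZ$, because $X'$ is generically smooth along $\Gamma'$.
  The class of this divisor lies in $\theta + \frac12\ZZ\bar e$ and is proportional to $3\theta + \bar e$, which is impossible.

  So $b = 0$. Then $H = q'^*q'_*H$ and $\nu_{X'} = a\theta$ with $2 < \mu_+ \leq a \leq 4$, and Lemma \ref{lem:P3} applies.
\end{proof}

The next lemma comes from the links of $\PP^3$ along smooth curves of genus and degree $(11,10)$, $(3,8)$, $(5,8)$ and $(3,6)$.
These links are known, see \cite{BlancLamy,CM,APZ}. We include a short derivation.

\begin{lemma} \label{lem:sections}
  Let $\theta, \mu, k$ be as in one of the first four cases of Lemma \ref{lem:table}, and embed $S$ into $\PP^3$ by $\calO_S(\theta)$.
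  Then $h^0(\PP^3, \calI_Z^k(4k-1)) \geq 4$ for every $Z \in |\calO_S(4\theta - \mu)|$.
\end{lemma}
\begin{proof}
  The curves $Z$ are local complete intersections, so the sheaves $\calI_Z^k$ form a flat family. By semicontinuity and Lemma \ref{lem:pic},
  we may assume that $Z$ is smooth and connected and avoids the nodes. Let $Y_1$ be the blow-up of $\PP^3$ along $Z$, and let $H$ be the pullback of a plane.
  Then $-K_{Y_1} = S$ is nef and big, since $[S] = \mu$ is ample. The map $[\,\cdot\,]$ is injective on $\Pic(Y_1)$, so every prime divisor meets $S$.
  Hence the anticanonical morphism contracts no divisor.

  After at most one flop, which preserves smoothness and avoids $S$, we reach a second $K$-negative extremal contraction. Its target is not a curve,
  since $\ZZ\theta + \ZZ\mu$ has no isotropic class, and not a surface, by Lemma \ref{lem:base}. It contracts no divisor to a point, since this would
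  contract a curve in $S$. By Mori's classification, it is the blow-up of a smooth curve in a smooth Fano threefold $X_1$ of Picard number $1$.

  Let $i$ be the index of $X_1$, and let $H_1$ be the pullback of the ample generator. Both $(H,S)$ and $(H_1,S)$ are bases of the Picard group,
  and $S$ lies between $H$ and $H_1$. So $H_1 = jS - H$ with $j > 0$, and on the flopped threefold we have
  \begin{equation*}
    iH_1^3 = S \cdot H_1^2 = 2(j\mu - \theta)^2 = 4\big( nj(j-k) + 1 \big).
  \end{equation*}
  Positivity gives $j \geq k$. By Iskovskikh's classification \cite[\S 12.2]{IP}, $iH_1^3$ is at most $22$ and is not $20$. For $j > k$, the right hand side
  is a multiple of $4$ and at least $4(t+n+1) \geq 20$. So $j = k$ and $iH_1^3 = 4$. The exceptional divisor $iH_1 - S$ has the nef class $i\theta' - \mu$,
  so $i \geq \mu_+ > 2$. Thus $i = 4$ and $X_1 \cong \PP^3$, and $h^0(Y_1, kS - H) = 4$ as required.
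\end{proof}

\begin{prop} \label{prop:point}
  Consider a link over a point whose left end is marked by $\theta$. Then $\theta$ and $\mu$ are in one of the seven cases of Lemma \ref{lem:table}.
  In the first four cases, both ends have type (P), and the right end is marked by $k\mu - \theta$.
  In the last three cases, one end has type (P), the other has type (D), and both are marked by $\theta$.
\end{prop}
\begin{proof}
  Type (C) has Picard number $3$ and cannot occur. Suppose first that the left end has type (D). Then $Y = X$, and $\mu = m\theta + e$ is in one of the
  last three cases. The only other elliptic class in $\ZZ\theta + \ZZ e$ is $\bar e = (\theta \cdot e)\theta - e$. A del Pezzo fibre of this class would have
  degree $2\mu \cdot \bar e \geq 12$, so the right end is divisorial. All direct images of $\calO_X(H-S)$ on $\PP^1$ vanish for $m = 2$, by relative
  Kawamata--Viehweg vanishing. For $m = 1$, we have $H - S = -F$. In both cases, $H^1(X, H-S) = 0$, and Lemma \ref{lem:exit} applies.

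  Now let the left end have type (P), and let $H$ be the pullback of a plane. The class $\mu = 4\theta - \gamma$ is a positive combination of the nef
  classes $\gamma$ and $[D']$. If $\mu^2$ were $0$, then $\mu$, $\gamma$ and $\theta$ would all be proportional, which is absurd. So $\mu$ is ample.
  If $\gamma$ were a multiple of $\theta$, then $w\Gamma$ would be cut out on $S$ by a surface $G$, and $q^*G - wE$ would be a nonzero effective divisor
  of class $0$ by Lemma \ref{lem:divisorial}. This is impossible, so Lemma \ref{lem:table} applies.

  In the last three cases, put $m = \mu_-$. Then $e = \mu - m\theta$ is elliptic, and $\gamma + e = (4-m)\theta$. The sum of $w\Gamma$ and a general member
  of $|\calO_S(e)|$ is therefore cut out by a surface $G$ of degree $4-m$. The effective divisors $q^*G - wE$ move, and have class $e$. Since $e$ is extremal in the
  nef cone of $A$ and not proportional to $\gamma$, they are numerically proportional to $D'$. So $D'$ is not an exceptional divisor.
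  Hence the right end is a fibration with fibre class $e$, marked by $\theta$, of type (D).

  In the first four cases, $\ZZ\theta + \ZZ\mu$ contains no elliptic class, so the right end is divisorial. The divisor
  \begin{equation*}
    H' = kS - H = (4k-1)H - kwE
  \end{equation*}
  has class $\theta' = k\mu - \theta \in \calP$. Lemma \ref{lem:sections} for $Z = w\Gamma$ gives $h^0(Y,H') \geq 4 = h^0(S, H'|_S)$.
  Moreover, $h^0(Y, H'-S) = 0$, because $\theta' - \mu$ is not nef. Since $wE \sim (4k-1)S - 4H'$, Lemma \ref{lem:exit} applies to $H'$.
\end{proof}

\section{Links over a curve or a surface}

Consider a link over $T = \PP^1$ whose left end is marked. This end is either divisorial of type (D), or nondivisorial of type (C) with $B \to T$
one of the two projections. Let $\eta$ be the generic point of $T$.

\begin{lemma}
  The fibre $Y_\eta = Y'_\eta$ is a Du Val del Pezzo surface of Picard number $2$, and the two ends induce its two extremal contractions.
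\end{lemma}
\begin{proof}
  Both ends are $K$-negative, so it suffices to show that $Y_\eta$ has Picard number $2$. This is clear unless the left end is divisorial and $\Gamma$ lies in
  a fibre $F$. In that case, the right end has to contract the strict transform of the irreducible fibre $F$. We have $F|_S = j\Gamma$ with $j \in \{1,2\}$,
  and $j \leq w$ because $\gamma = (w/j)e$ is integral. By Lemma \ref{lem:divisorial}(iii), $E'$ is then disjoint from $S$. This contradicts Lemma \ref{lem:divisorial}(i).
\end{proof}

On $Y_\eta$, we will meet the links of surfaces classified by Iskovskikh \cite{Iskovskikh}, except that Du Val singularities are allowed.
Let $\Sigma$ be the minimal resolution of the geometric generic fibre. It is a weak del Pezzo surface of degree $d \leq 6$ with anticanonical curve $S$.
A divisor from $Y_\eta$ is nef if it is nonnegative on all $(-1)$-curves $c \subset \Sigma$. The projection of $c$ to the negative definite space
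$K_\Sigma^\perp$ has square $-1 - 1/d$. So the Cauchy--Schwarz inequality gives, for $N \in \Pic(\Sigma)$:
\begin{equation} \label{eq:bounds}
  \begin{aligned}
    0 \leq N \cdot c &\leq 1 &&\text{if } d \in \{4,6\} \text{ and } (N^2, S \cdot N) = (0,2),\\
    |N \cdot c| &\leq 1 &&\text{if } d = 4 \text{ and } (N^2, S \cdot N) \in \{(-1,1), (-2,0)\}.
  \end{aligned}
\end{equation}
We recognize the right end by the following two observations, in which $e_T$ denotes the class of a fibre over $T$.
\begin{enumerate}
 \item[(E1)] Let $N$ be an $S$-Cartier divisor on $Y$. Suppose that on $Y_\eta$ it is Cartier and nef with $N^2 = 0$ and $S \cdot N = 2$, and that it does not define the left end.
  Then the right end is the conic bundle given by $|N|$ on $Y_\eta$. We have $[N] \cdot e_T = 1$, so $[N]$ is congruent modulo $e_T$ to an elliptic class.
  By Lemma \ref{lem:pic}, the finite morphism $S \to B'$ is the double covering of $\PP^1 \times \PP^1$ given by this class and $e_T$.
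 \item[(E2)] Let $M$ be an $S$-Cartier divisor on $Y$. Suppose that on $Y_\eta$ it is effective, nonzero and not contracted by the left end, and that $S + M$ is nef there
  with $(S+M) \cdot M = 0$. Then the right end is divisorial, and $M = w'E'$ on $Y_\eta$. Hence $\gamma' \equiv [M] \pmod{e_T}$.
  If moreover $S + M$ is numerically $2H'$ on $Y_\eta$ for an $S$-Cartier divisor $H'$, then $H'$ descends to $X'$. If $\nu_{X'} = 2\theta' + e_T$, then adding fibres to $H'$
  gives an $S$-Cartier divisor of class $\theta'$, as required for type (D).
\end{enumerate}

\begin{prop} \label{prop:curve}
  If the left end of a link over $\PP^1$ is marked, then so is the right end.
\end{prop}
\begin{proof}
  Let $\theta$ be the marking, and suppose first that the left end has type (D). We write $H$ also for $q^*H$. The surface $\Sigma$ arises from the resolved geometric
  generic fibre of $X$ by $2\gamma \cdot e$ blow-ups of points on $S$. The pullback of $wE$ is the sum of the total transforms $\epsilon_i$ of their exceptional curves.
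  We have $d = 2\mu \cdot e$, and the positive integers $\mu \cdot e$ and $\gamma \cdot e$ add up to $m\,\theta \cdot e \leq 4$. This leaves four cases.

  In Cases 1 to 3, we will find an automorphism $g$ of $A$ with
  \begin{equation} \label{eq:g}
    g^*e = e, \qquad g^*\mu = \mu, \qquad g^*\gamma = \gamma'.
  \end{equation}
  Then $\nu_{X'} = g^*\nu_X = m\,g^*\theta + e$. For $m = 2$, we will also exhibit $H'$ as in (E2). So the right end is marked by $g^*\theta$, of type (D).

  \emph{Case 1: $\mu \cdot e = 1$.} Here $d = 2$. The Geiser involution $\tau$ of $Y_\eta$ preserves the curve $S$, and acts on divisor classes by
  $N \mapsto (N \cdot S)S - N$. So (E2) applies with $M = \tau^*(wE)$ on $Y_\eta$, and with $H' = 4S - H$ if $m = 2$. By Lemma \ref{lem:involution}(ii),
  $\tau|_S$ is induced by an automorphism $g$ of $A$. It satisfies \eqref{eq:g}, where $g^*\mu = \mu$ follows from \eqref{eq:square}.

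  \emph{Case 2: $\mu \cdot e = \gamma \cdot e = 2$.} Here $m = 2$ and $d = 4$. The class $R = H - wE$ has $R^2 = -2$, $S \cdot R = 0$ and $\epsilon_i \cdot R = 1$ on $\Sigma$.
  The four classes $\epsilon_i + R$ have square $-1$ and degree $1$ on $S$, so they are effective by Riemann--Roch. They are orthogonal to $H' = S + R$, which is nef
  by \eqref{eq:bounds}. Their sum is $M = 2S - wE$, and $S + M = 2H'$. So (E2) applies, and $\gamma' \equiv 2\mu - \gamma \pmod e$.

  The effective divisor of class $M$ on $\Sigma$ is unique, as $M$ is orthogonal to a nef and big class. So the pullback of $w'E'$ is the sum of effective divisors of the
  classes $\epsilon_i + R$. Restricting to the genus one curve $S_\eta$, we see that $w'\Gamma'$ is the translate of $w\Gamma$ by $R|_{S_\eta} \in \Pic^0(S_\eta)$.
  By Lemma \ref{lem:involution}(ii), $\gamma'^2 = \gamma^2$. Hence $g = g_\mu$ satisfies \eqref{eq:g}, by \eqref{eq:square}. We note that
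  \begin{equation} \label{eq:case2}
    g^*\theta \equiv 3\theta - 2\gamma \pmod e.
  \end{equation}

  \emph{Case 3: $\mu \cdot e = 2$ and $\gamma \cdot e = 1$.} Here $m = 1$, $\theta \cdot e = 3$ and $d = 4$. The divisor $M = S - wE$ is effective on $Y_\eta$ by Riemann--Roch.
  It is orthogonal to $S + M = 2S - \epsilon_1 - \epsilon_2$, which is nef by \eqref{eq:bounds}. So $\gamma' \equiv \mu - \gamma \pmod e$ and $\gamma' \cdot e = 1$.
  Lemma \ref{lem:divisorial}(ii) gives $\gamma^2 = \gamma'^2 = 0$. Again $g = g_\mu$ satisfies \eqref{eq:g}, and
  \begin{equation} \label{eq:case3}
    g^*\theta \equiv 2\theta - 3\gamma \pmod e.
  \end{equation}

  \emph{Case 4: $\mu \cdot e = 3$ and $\gamma \cdot e = 1$.} Here $m = 2$, $d = 6$ and $\gamma^2 = 0$. By \eqref{eq:bounds}, (E1) applies to $N = H - wE$.
  The new elliptic class is $\bar e = \theta - \gamma + (\theta \cdot \gamma - 1)e$. The class $\nu_{X'} = 2\theta + e - \gamma$ is congruent to $\theta + \bar e$ modulo $e$, and
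  \begin{equation*}
    \nu_{X'} \cdot \bar e = (5 - 3\,\theta \cdot \gamma) + 3(\theta \cdot \gamma - 1) = 2.
  \end{equation*}
  So the right end is marked by $\theta$, of type (C).

  Now suppose that the left end has type (C). Then $\mu = \nu_X$, and there are two cases.

  \emph{Case 5: $e_T = e$.} Here $d = 6$, and $\bar F$ defines the left end on $Y_\eta$. The divisor $H' = S - \bar F$ is nef there by \eqref{eq:bounds}.
  The divisor $M = S - 2\bar F$ is effective there by Riemann--Roch, and orthogonal to $S + M = 2H'$. So (E2) applies, and $\gamma' \equiv \theta - \bar e \pmod e$.
  Then $\gamma' \cdot e = 1$, so $\gamma'^2 = 0$ and $\gamma' = \theta - \bar e + (\theta \cdot \bar e - 1)e$. It follows that
  $\nu_{X'} = \mu + \gamma'$ is congruent to $2\theta$ modulo $e$, with $\nu_{X'} \cdot \bar e = 2\,\theta \cdot \bar e + 1$.
  Thus $\nu_{X'} = 2\theta + e$, and the right end is marked by $\theta$, of type (D).

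  \emph{Case 6: $e_T = \bar e$.} Here $d = 4$, and (E1) applies to $N = S - F$ by \eqref{eq:bounds}. Let $g = g_\mu$ be formed with respect to $\bar e$.
  It fixes $\bar e$ and $\mu = \nu_{X'}$, and $g^*e \equiv [N] \pmod{\bar e}$. So the two elliptic classes of the right end are $g^*e$ and $g^*\bar e$,
  and this end is marked by $g^*\theta$, of type (C).
\end{proof}

\begin{prop} \label{prop:surface}
  If the left end of a link over a surface is marked, then so is the right end.
\end{prop}
\begin{proof}
  The left end is divisorial of type (C), marked by some $\theta$. The right end is also divisorial, because $S \to B' \to T$ is finite and $S \to B'$ is surjective.
  Let $\iota$ be the involution of $S$ over $T = \PP^1 \times \PP^1$, and let $G$ be the pullback to $X$ of the image of $\Gamma$ in $T$.
  Each of the Mori fibre spaces $X$ and $X'$ has exactly one prime divisor over this image, so $E'$ is the strict transform of the support of $G$.

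  The divisor $G|_S$ is $\Gamma$, or $2\Gamma$, or $\Gamma + \iota\Gamma$ with $\iota\Gamma \neq \Gamma$. In the second case, $2\Gamma$ is a double fibre, so $w$ is even.
  In the first two cases, Lemma \ref{lem:divisorial}(iii) would therefore make $E'$ disjoint from $S$. So we are in the third case, with $q^*G = E + E'$ and $\Gamma' = \iota\Gamma$.

  Over a general very ample curve in $T$, the threefolds $Y$ and $Y'$ restrict to the same surface. On this surface, $E + E'$ is a sum of fibres, so $E^2 = E'^2$. Moreover,
  $S \cdot E = S \cdot E' > 0$ and $(S + wE) \cdot E = (S + w'E') \cdot E' = 0$. Hence $w = w'$, and $\gamma' = \iota^*\gamma$.

  Write $\gamma = ae + b\bar e + x$ with $a, b \in \ZZ$ and $x$ orthogonal to $e$ and $\bar e$. Then $\iota^*x = -x$, so $\nu_{X'} = \nu_X - 2x$.
  The automorphism $g = g_{\theta - x}$, formed with respect to $e$, satisfies $g^*\theta \equiv \theta - 2x \pmod e$. Thus the right end is marked by $g^*\theta$, of type (C).
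\end{proof}

\section{Cremona transformations and the Brauer class}

\begin{thm} \label{thm:main}
  Two Kummer surfaces $S, S' \subset \PP^3$ are projectively equivalent if and only if there is a birational map
  $f \colon \PP^3 \dashrightarrow \PP^3$ with $f^*(\beta_{S'}) = \beta_S$ in $\Br \CC(\PP^3)$.
\end{thm}
\begin{proof}
  A projective equivalence is such a map. Conversely, let $f$ be given, and take the chain of links in Proposition \ref{prop:sarkisov}.
  The source is marked by $\theta_0$. By Propositions \ref{prop:point}, \ref{prop:curve} and \ref{prop:surface}, the target is marked as well.
  This means that the isomorphism $S \to S'$ induced by $f$ pulls $\calO_{S'}(1)$ back to $\calO_S(g^*\theta_0)$ for some $g \in \Aut(A)$.
  Composing it with the automorphism of $S$ induced by $g^{-1}$, we get an isomorphism $S \to S'$ that preserves $\calO(1)$. It extends to $\PP^3$.
\end{proof}

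In order to construct nonlinear maps, we need to know that links exist.

\begin{lemma} \label{lem:existence}
  Let $X \to B$ be marked, of type (P) or (D). Let $\gamma$ be the class of an irreducible curve in $A$ that is not in the image of $N^1(X)_\QQ$.
  Suppose that $\nu_X - \gamma$ is ample in type (P), and that $0 < \gamma \cdot e < \nu_X \cdot e$ in type (D). Then there is a link over $B$ with left end $X$
  and with this $\gamma$. In type (D), there is also a link over a point with left end $X$.
\end{lemma}
\begin{proof}
  A general translate of the curve maps birationally to a curve $\Gamma \subset S$ that avoids the nodes. Let $Y$ be the blow-up of $X$ along $\Gamma$.
  Its exceptional divisor is irreducible and Cartier, so $Y$ is $\QQ$-factorial. The class $\beta$ is unramified along this divisor, since $\alpha|_\Gamma = 0$.
  The new singularities are isolated and of the form $sy = h(x_1,x_2)$, hence terminal. So $Y$ is admissible.

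  The divisor $-K_Y = S$ is nef and big over $B$, so the two-ray game over $B$ can be played \cite{BCHM}. Its small steps are flops by Lemma \ref{lem:small}.
  The exceptional divisor of a $K$-trivial divisorial contraction would be disjoint from $S$, by Lemma \ref{lem:pic}. This is impossible, because $[\,\cdot\,]$ is injective on $N^1(Y)$.
  So the last step is $K$-negative, and we obtain a link. In type (D), the same argument applies to $X$ itself over a point, as $\nu_X$ is ample.
\end{proof}

\begin{thm} \label{thm:rigid}
  There is a nonlinear birational map $f \colon \PP^3 \dashrightarrow \PP^3$ with $f^*(\beta_S) = \beta_S$ if and only if $(A,\theta_0)$ satisfies one of the
  conditions (a), (b), (c) in Theorem \ref{thm:intro_rigid}. In that case, $f$ can be chosen such that $f|_S$ does not preserve $\theta_0$.
\end{thm}
\begin{proof}
  Write $\theta = \theta_0$. If $e, \bar e$ are elliptic with $e \cdot \bar e = 1$, then $\theta, e, \bar e$ are linearly independent, since otherwise
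  $\theta = e + \bar e$, contrary to \eqref{eq:irreducible}. So (b) or (c) holds as soon as $\theta \cdot e \leq 3$ and $\lambda \cdot e = 1$ for some elliptic class $e$ and some $\lambda \in \NS(A)$.

  Let $f$ be nonlinear, and choose a shortest chain of links for it. If the first link is in one of the first four cases of Lemma \ref{lem:table}, then (a) holds.
  Otherwise, it ends in a space of type (D) marked by $\theta$. The only link over a point from there leads back, so the second link is one of Cases 1 to 4 in the
  proof of Proposition \ref{prop:curve}. In Cases 1, 3 and 4, we have $\mu \cdot e = 1$ or $\gamma \cdot e = 1$, so (b) or (c) holds. In Case 2, $\theta \cdot e = 2$, and $\theta - \gamma$
  is orthogonal to $e$. If it were a multiple of $e$, then $w\Gamma$ would be a plane section of the quartic curve $S_\eta$ on the quadric $X_\eta$. Then $R = H - wE$ would be
  effective on $Y_\eta$, although it is nonzero and orthogonal to the ample divisor $S$. So $e^\perp$ has rank at least $2$, and (b) holds.

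  For the converse, it suffices to find a chain of links from $\PP^3$ to a model of type (P) marked by some $\theta' \neq \theta$. Indeed, that model contains $S$ as a Kummer surface
  with Brauer class $\beta$, and this surface is projectively equivalent to the given one.

  Suppose that (b) or (c) holds, and let $e$ be the class of $A_1$. Applying Lemma \ref{lem:existence} to the elliptic class $(\theta \cdot e)\theta - e$, we get a link to a space
  of type (D) with fibre class $e$, marked by $\theta$. In case (c), let $\gamma$ be the class of $A_2$. In case (b), choose $x \in e^\perp \setminus \ZZ e$, and let
  $\gamma = g_{\theta + x}^*\theta \equiv \theta + 2x \pmod e$; this is the class of an irreducible theta divisor. Lemma \ref{lem:existence} gives a second link with this $\gamma$.
  By \eqref{eq:case2} and \eqref{eq:case3}, it ends in a space of type (D) marked by some $\theta' \neq \theta$. A third link, over a point, leads to type (P) with the same marking.

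  Suppose that (a) holds. Adding a multiple of $\theta$ to $\lambda$, we get a class $\gamma$ for which $(\theta \cdot \gamma, \gamma^2/2)$ is $(3,1)$, $(4,2)$ or $(4,1)$.
  Then $\gamma$, $4\theta - \gamma$ and $4\gamma - \theta$ are ample. If $\gamma \cdot e = 1$ for an elliptic class $e$, then $\theta \cdot e < 4$, so (b) or (c) holds.
  Otherwise, $\gamma$ is the class of an irreducible curve \cite[Section 10.1 and Corollary 11.8.2]{BL}. Then Lemma \ref{lem:existence} and Proposition \ref{prop:point}
  give a link to a model of type (P) marked by $k\mu - \theta \neq \theta$.
\end{proof}

\begin{rem}
  For a smooth quartic of Picard number $2$, the link along a curve of genus $3$ and degree $8$ can change the projective equivalence class; see the introduction of \cite{APZ}.
  On a Kummer surface, the class of such a curve provides the automorphism $2 + \sqrt3$ of $A$, and this automorphism carries one polarization to the other.
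\end{rem}

\section{Quadratic line complexes and curves of genus 2}

\begin{thm} \label{thm:complexes}
  Let $Q$ and $Q'$ be quadratic line complexes. There is a birational map $f \colon \PP^3 \dashrightarrow \PP^3$ with $f^*(\beta_{Q'}) = \beta_Q$
  if and only if $S_Q$ and $S_{Q'}$ are projectively equivalent.
\end{thm}
\begin{proof}
  We have $\beta_Q = \beta_{S_Q}$ by \cite[Proposition 3.2]{HR}, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{thm} \label{thm:curves}
  Let $C$ and $C'$ be smooth projective curves of genus $2$ over $\CC$. There is a birational map
  \begin{equation*}
    f \colon \M_C(2,\calO_C) \dashrightarrow \M_{C'}(2,\calO_{C'})
  \end{equation*}
  with $f^*(\beta_{C'}) = \beta_C$ if and only if $C \cong C'$.
\end{thm}
\begin{proof}
  We have $\beta_C = \beta_{S_C}$ by \cite[Propositions 3.2 and 5.6]{HR}. If $f$ exists, then $S_C$ and $S_{C'}$ are projectively equivalent by Theorem \ref{thm:main}.
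  So their principally polarized abelian surfaces are isomorphic \cite[Corollary 2.9]{HR}. These are $\Jac(C)$ and $\Jac(C')$ with their canonical polarizations \cite{NR},
  and the classical Torelli theorem gives $C \cong C'$. The converse is clear.
\end{proof}

\begin{cor}
  Let $C$ and $C'$ be curves of genus $2$, with line bundles $L$ and $L'$ of even degree. The moduli stacks $\calM_C(2,L)$ and $\calM_{C'}(2,L')$ are birational if and only if $C \cong C'$.
\end{cor}
\begin{proof}
  Tensoring with a line bundle reduces us to trivial determinants. By \cite[Remark 5.10]{HR}, the stacks are then birational if and only if a map $f$ as in Theorem \ref{thm:curves} exists.
\end{proof}

\end{document}
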